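\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Fb}{{\mathbf F}}
\newcommand{\lpf}{\operatorname{lpf}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[A short proof of the Elkasapy--Thom theorem]{A short proof of the Elkasapy--Thom theorem on surjectivity of word maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elkasapy and Thom proved that a word $\omega$ in two letters which lies outside the second derived subgroup of the free group is surjective on $SU(n)$ whenever $n$ has no small prime factor. We give a short proof whose only outside ingredients are the diagonalization of unitary matrices and B\'ezout's identity. A separate argument shows that it suffices for all prime factors of $n$ to exceed half the length of $\omega$.
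\end{abstract}

\maketitle

\section{Introduction}

Every element $\omega$ of the free group $\Fb=\langle a,b\rangle$ defines a word map $\omega\colon SU(n)\times SU(n)\to SU(n)$, obtained by substituting matrices for $a$ and $b$. Larsen asked in 2008 whether, for fixed $\omega\neq 1$, this map is onto for all large $n$. This note gives a simple proof of the partial answer found by Elkasapy and Thom \cite{ET}.

By a theorem of Borel \cite{Bo}, the values of a non-trivial word are Zariski dense in $SU(n)$. For fixed $n$ they may still all lie in a prescribed neighborhood of the identity, as Thom showed in \cite{Th}. If instead the word is fixed and $n$ is large, then Hui, Larsen and Shalev \cite{HLS} write every element as a product of two values. For the commutator $[a,b]=aba^{-1}b^{-1}$ one value is enough, for every $n$; this goes back to T\^oyama \cite{To} and Got\^o \cite{Go}. A survey of the area can be found in \cite{GKP}.

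Put $\Fb^{(1)}=[\Fb,\Fb]$ and $\Fb^{(2)}=[\Fb^{(1)},\Fb^{(1)}]$. Since $SU(1)$ is trivial, we always assume $n\geq2$, and we write $\lpf(n)$ for the smallest prime dividing $n$.

\begin{thm}[Elkasapy--Thom]\label{main}
For every $\omega\in\Fb\setminus\Fb^{(2)}$ there is $k\in\Nb$ such that $\omega\colon SU(n)\times SU(n)\to SU(n)$ is surjective whenever $\lpf(n)\geq k$.
\end{thm}

We know of two earlier proofs. The original one defines a Laurent polynomial $p_\omega$ by means of a free basis of $\Fb^{(1)}$. This polynomial can be zero, and most of the work consists in following that basis through repeated Nielsen transformations until a non-zero coefficient appears. Schneider and Thom \cite[Section 3, concluding remarks]{ST} later recovered the theorem from a more general method. They regard monomial matrices as cochains on a finite quotient of the Cayley complex of $\langle a,b\mid\omega\rangle$, and they control the second cohomology of this quotient through an abelianized Fox derivative of $\omega$ and the degrees of cyclotomic polynomials.

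Both proofs construct an invariant of $\omega$, and so both need the fact that the invariant detects every word of $\Fb^{(1)}\setminus\Fb^{(2)}$. We avoid this step. We take \emph{any} expression of $\omega$ modulo $\Fb^{(2)}$ in conjugates of $[a,b]$ and evaluate it factor by factor. The expression is non-empty by hypothesis, and it does not matter whether it is unique. B\'ezout's identity then shows that, for some $m\geq1$, all $m$-th powers are values of $\omega$, which finishes the proof. No basis of $\Fb^{(1)}$, Fox calculus, cohomology, Lie algebra or irreducibility of cyclotomic polynomials is needed.

The ingredients themselves are old. Evaluating words on diagonal matrices and a cyclic shift is Got\^o's idea, and both earlier proofs turn it into a condition on the zeros of a polynomial. Our exponents $i+qj$ come from Kronecker's substitution. It corresponds to the bases $\{ab^q,b\}$ in \cite{ET} and to the passage from two variables to one in \cite{ST}; see also \cite{CW}.

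With a little more arithmetic one gets an explicit constant, which we have not found in the literature.

\begin{thm}\label{bound}
If $\omega\in\Fb\setminus\Fb^{(2)}$ has length $\ell$, then $\omega\colon SU(n)\times SU(n)\to SU(n)$ is surjective whenever $\lpf(n)>\ell/2$.
\end{thm}

Section \ref{prel} fixes notation and proves two standard facts. Theorem \ref{main} is proved in Section \ref{mainsec}. Section \ref{last}, on which that proof does not depend, treats Engel words, proves Theorem \ref{bound} and discusses the limits of the method.

\section{Preliminaries and known results}\label{prel}

\subsection{The free group}
For $i,j\in\Zb$ put
$$z_{i,j}:=(a^ib^j)\,[a,b]\,(a^ib^j)^{-1}.$$
The next lemma is folklore. The same manipulation occurs in Barmak's proof \cite{Ba} of the description of $\Fb^{(2)}$ by winding numbers due to Conway and Lagarias \cite{CL}.

\begin{lem}\label{span}
The classes of the $z_{i,j}$ generate the abelian group $\Fb^{(1)}/\Fb^{(2)}$.
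\end{lem}

\begin{proof}
The relation $[a,b]=1$ makes $\Fb$ abelian, so the conjugates $x[a,b]x^{-1}$ with $x\in\Fb$ generate $\Fb^{(1)}$. Write $x=ya^ib^j$ with $y\in\Fb^{(1)}$. Then $x[a,b]x^{-1}=yz_{i,j}y^{-1}\equiv z_{i,j}$ modulo $\Fb^{(2)}$.
\end{proof}

\subsection{The maximal torus}
Let $T\cong U(1)^{n-1}$ be the group of diagonal matrices in $SU(n)$. For each integer $m\neq0$, every element of $T$ is an $m$-th power in $T$. Every conjugacy class of $SU(n)$ meets $T$, and the image of a word map is a union of conjugacy classes. So a word map is surjective as soon as its image contains $T$.

Let $\sigma\in SU(n)$ be the permutation matrix of the cycle $(1,2,\dots,n)$, multiplied by a scalar to make its determinant $1$. Conjugation by $\sigma$ shifts the entries of a diagonal matrix cyclically. For $h\in T$ and $f=\sum_i c_it^i\in\Zb[t,t^{-1}]$ we write
$$h^f:=\prod_i\sigma^ih^{c_i}\sigma^{-i}\in T.$$
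As $T$ is abelian, we have $h^{f+g}=h^fh^g$ and $(h^f)^g=h^{fg}$. Put $\nu_n:=1+t+\dots+t^{n-1}$. Each diagonal entry of $h^{\nu_n}$ is the product of all diagonal entries of $h$, so
\begin{equation}\label{norm}
h^{\nu_n}=\det(h)\,1_n=1_n.
\end{equation}

\subsection{Words outside the derived subgroup}
The following case is well known; it is recorded in \cite{ET}.

\begin{lem}\label{easy}
A word $\omega\notin\Fb^{(1)}$ is surjective on $SU(n)$ for every $n$.
\end{lem}

\begin{proof}
One of the two letters has exponent sum $m\neq0$ in $\omega$. Substituting $h\in T$ for this letter and $1_n$ for the other gives $h^m$, and these powers exhaust $T$.
\end{proof}

\section{The main result}\label{mainsec}

The remaining words will also be handled by extracting roots in $T$.

\begin{lem}\label{onto}
If $f\in\Zb[t,t^{-1}]$ vanishes at no $n$-th root of unity $\zeta\neq1$, then $h\mapsto h^f$ maps $T$ onto $T$.
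\end{lem}

\begin{proof}
By assumption $f$ and $\nu_n$ have no common zero, so they are coprime in $\Qb[t,t^{-1}]$. Clearing denominators in B\'ezout's identity, we get $rf+s\nu_n=m$ with $r,s\in\Zb[t,t^{-1}]$ and an integer $m\geq1$. By \eqref{norm} we have $(h^r)^f=h^m$ for all $h\in T$, and these powers exhaust $T$.
\end{proof}

\begin{lem}\label{eval}
Suppose that $\omega\equiv\prod_{(i,j)\in E}z_{i,j}^{c_{i,j}}$ modulo $\Fb^{(2)}$, with $E\subset\Zb^2$ finite and $c_{i,j}\in\Zb$. Then for all $q\in\Zb$ and $h\in T$,
$$\omega(\sigma,h\sigma^q)=h^{f_q},\qquad\text{where}\quad f_q:=(t-1)\sum_{(i,j)\in E}c_{i,j}\,t^{i+qj}.$$
\end{lem}

\begin{proof}
The subgroup $T$ of $T\langle\sigma\rangle$ is abelian and normal, with cyclic quotient. Hence the substitution $a\mapsto\sigma$, $b\mapsto h\sigma^q$ sends $\Fb^{(1)}$ into $T$ and $\Fb^{(2)}$ to $1_n$. It sends $[a,b]$ to
$$\sigma\cdot h\sigma^q\cdot\sigma^{-1}\cdot\sigma^{-q}h^{-1}=h^{t-1}$$
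and $a^ib^j$ into the coset $T\sigma^{i+qj}$. Therefore it sends $z_{i,j}$ to $h^{(t-1)t^{i+qj}}$. Now multiply the factors.
\end{proof}

\begin{example}
The word $[a,b][a,b^{-1}][a^{-1},b][a^{-1},b^{-1}]$ motivates the base change formulas of \cite{ET}. It equals $z_{0,0}\,z_{0,-1}^{-1}\,z_{-1,0}^{-1}\,z_{-1,-1}$, which gives $f_q=(t-1)(1-t^{-1})(1-t^{-q})$. Here $f_0=0$, while $f_1$ vanishes only at $1$. By the two lemmas, the word is surjective for every $n$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{easy} we may assume $\omega\in\Fb^{(1)}$. By Lemma \ref{span} we can write $\omega$ as in Lemma \ref{eval}, with all $c_{i,j}\neq0$. The set $E$ is non-empty because $\omega\notin\Fb^{(2)}$. Fix $q$ so large that the integers $i+qj$, for $(i,j)\in E$, are distinct. Then $f_q\neq0$, so $f_q$ has finitely many zeros. Choose $k$ greater than the order of every root of unity among them. None of these choices depends on $n$.

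If $\lpf(n)\geq k$, then every $n$-th root of unity $\zeta\neq1$ has order at least $k$, so $f_q(\zeta)\neq0$. By Lemmas \ref{onto} and \ref{eval}, the values $\omega(\sigma,h\sigma^q)$ with $h\in T$ fill $T$. Hence $\omega$ is surjective on $SU(n)$.
\end{proof}

\section{Special words, an explicit bound and open problems}\label{last}

\subsection{Engel words}
Let $e_0=a$ and $e_{m+1}=[e_m,b]$. For $h\in T$ we have $[h,\sigma]=h^{1-t}$, so $e_m(h,\sigma)=h^{(1-t)^m}$ by induction. By Lemma \ref{onto}, every $e_m$ is surjective on every $SU(n)$. This is the second theorem of \cite{ET}, where the same polynomial appears. The case $m=1$ is the theorem of T\^oyama and Got\^o.

\subsection{Words of given length}
To bound $k$ we evaluate $\omega$ letter by letter, which produces a polynomial with few terms, and we let $q$ depend on $n$. The integers $d_{i,j}$ below are the coefficients of an abelianized Fox derivative of $\omega$, as used in \cite{ST}. The last paragraph of the proof is a standard argument on vanishing sums of roots of unity; compare Mann \cite{Ma}.

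\begin{proof}[Proof of Theorem \ref{bound}]
Again we may assume $\omega\in\Fb^{(1)}$. After exchanging $a$ and $b$ if necessary, at most $\ell/2$ letters of $\omega$ are $b^{\pm1}$. Read $\omega$ as a closed path in $\Zb^2$ starting at the origin, where $a$ is a step to the right and $b$ is a step up. Let $d_{i,j}$ be the number of steps from $(i,j)$ to $(i,j+1)$, minus the number of steps from $(i,j+1)$ to $(i,j)$. The set $D:=\{(i,j)\mid d_{i,j}\neq0\}$ has at most $\ell/2$ elements.

At the pair $(\sigma,h\sigma^q)$, a prefix of $\omega$ ending at $(i,j)$ has a value $x\sigma^{i+qj}$ with $x\in T$. A horizontal step leaves $x$ unchanged. A step from $(i,j)$ to $(i,j+1)$ multiplies $x$ by $h^{t^{i+qj}}$, and the reverse step multiplies it by the inverse. Thus, for all $n$, $q$ and $h$,
$$\omega(\sigma,h\sigma^q)=h^{g_q},\qquad\text{where}\quad g_q:=\sum_{(i,j)\in D}d_{i,j}\,t^{i+qj}.$$
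By the proof of Theorem \ref{main}, the left side is not always $1_n$. So $D$ is non-empty. Fix $(i_0,j_0)\in D$ and put $D':=D\setminus\{(i_0,j_0)\}$.

Now let $\lpf(n)>\ell/2$, and let $p$ be a prime factor of $n$. For $(i,j)\in D'$, the integers $i-i_0$ and $j-j_0$ are not both zero. Their absolute values are at most $\ell/2<p$, because both points lie on a closed path of length $\ell$. Hence $p$ divides $(i-i_0)+q(j-j_0)$ for at most one residue $q$ modulo $p$. Since $|D'|<p$, the Chinese remainder theorem gives an integer $q$ for which all these numbers are coprime to $n$.

Suppose that $g_q(\zeta)=0$ for an $n$-th root of unity $\zeta\neq1$, and put $\lambda_{i,j}:=\zeta^{i+qj}$. By the choice of $q$, we have $\lambda_{i,j}\neq\lambda_{i_0,j_0}$ for $(i,j)\in D'$. Each $s\in\{1,\dots,|D|\}$ is coprime to $n$, so $\zeta^s$ is a Galois conjugate of $\zeta$ over $\Qb$ and
$$\sum_{(i,j)\in D}d_{i,j}\lambda_{i,j}^s=g_q(\zeta^s)=0.$$
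The polynomial $Q(X):=X\prod_{(i,j)\in D'}(X-\lambda_{i,j})$ is a linear combination of $X,\dots,X^{|D|}$. It follows that
$$0=\sum_{(i,j)\in D}d_{i,j}\,Q(\lambda_{i,j})=d_{i_0,j_0}\,Q(\lambda_{i_0,j_0}),$$
although both factors on the right are non-zero. So Lemma \ref{onto} applies to $g_q$, and the image of $\omega$ contains $T$.
\end{proof}

\subsection{Open problems}
As long as one substitutes only elements of $T\langle\sigma\rangle$, the bound $\ell/2$ is optimal up to an additive constant. To see this, let $p$ be a prime and consider $\omega=[a^p,bab^{-1}]$, for which $\ell/2=p+3$. We have $\omega(\sigma,h)=h^{(1-t)(t^p-1)}$. For $n$ coprime to $p$ these values fill $T$ by Lemma \ref{onto}, so $\omega\notin\Fb^{(2)}$. Now let $n=p$ and $u,v\in T\langle\sigma\rangle$. If $u\in T$, then $u^p$ and $vuv^{-1}$ are both diagonal. If $u\notin T$, then $u$ is a monomial matrix whose permutation is a $p$-cycle, so $u^p$ is scalar. In both cases $\omega(u,v)=1_n$.

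Other substitutions are therefore needed for the following case of Larsen's question. It was left open in \cite{ET}, and we do not settle it.

\begin{question}
Is every $\omega\in\Fb\setminus\Fb^{(2)}$ surjective on $SU(n)$ for all sufficiently large $n$?
\end{question}

\end{document}
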